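\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ag}{\mathfrak{a}_g}
\newcommand{\om}{\omega_0}
\newcommand{\cw}[1]{\langle #1\rangle}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Image}{\operatorname{Im}}

\title[Symplectic derivations and cyclic words]
{Cyclic words and the weight two abelianization of the Lie algebra
of symplectic derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Morita's theorem on the weight $2$ part of the
abelianization of the Lie algebra of positive degree symplectic derivations
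of a free associative algebra. The proof rests on one identity among cyclic
words of length four. It uses no representation theory and is valid in every
genus $g\geq 1$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{K93,K94}, Kontsevich related the rational cohomology of the moduli
spaces of punctured curves to the stable homology of a graded Lie algebra
$\ag$. It is made of the derivations of the tensor algebra on a
$2g$--dimensional symplectic vector space $H$ that annihilate the symplectic
class $\om$. Abelian quotients of its positive part $\ag^+$ are a source of
cycles on these moduli spaces. Morita \cite{M} obtained one by proving that
the weight $2$ part of $H_1(\ag^+)$ is $\Lambda^2H/\bQ(\om)$, and Conant
\cite{C} showed that the resulting cycles are non-trivial. Later Morita,
Sakasai and Suzuki \cite{MSS} proved that all higher weights vanish stably.

Morita's proof splits the degree $2$ part of $\ag$, for $g\geq 4$, into seven
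irreducible representations of the symplectic group. Three of them consist of
commutators by a theorem of Hain \cite{H}, three more by computations with
highest weight vectors, and the last one survives. Another route, in the limit
$g\to\infty$, is due to Conant, Kassabov and Vogtmann \cite{CKV}. They embed
the stable homology of $\ag^+$ in hairy graph homology and compute the latter
in dimension one.

In this paper, we prove the theorem directly from the definitions, for all
$g\geq 1$. The degree $2$ part of $\ag$ is spanned by cyclic words of length
four. We show that, modulo commutators and an explicit copy of
$\Lambda^2H/\bQ(\om)$, exchanging two neighbouring letters multiplies such a
word by $-g/2$. Three exchanges carry a letter once around the word and
restore it. Since $(-g/2)^3\neq 1$, the word must vanish.

The plan of finding a section and showing that it spans together with the
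commutators is the one used in \cite[Theorem 3.1(1)]{MSS} for the analogous
problem without a symplectic form. Our contribution is the spanning argument,
Lemma~\ref{lem:omega} and Proposition~\ref{prop:span}. None of the results
quoted above is used in the proof.

\section{Symplectic derivations and cyclic words}

In this section, we fix notation and derive the bracket formula. The material
is standard (see \cite{K93,BL,G,CV} and \cite[Proposition 2]{M}).

Let $H$ be the first rational homology group of a closed oriented surface of
genus $g\geq 1$, with intersection pairing $u\cdot v$, and let $T(H)$ be its
tensor algebra without unit. We omit tensor signs, and regard $\Lambda^2H$ as
a subspace of $H^{\otimes 2}$ by $u\wedge v=uv-vu$. Take a symplectic basis
$x_1,\dots,x_g,y_1,\dots,y_g$, with $x_i\cdot y_i=1$, and put $\bar x_i=y_i$,
$\bar y_i=-x_i$. Sums over $e$ or $f$ run through these $2g$ basis vectors.
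We have $e\cdot\bar e=1$, and the symplectic class
$\om=\sum_i x_i\wedge y_i$ and any $v\in H$ satisfy
\begin{equation}\label{eq:dual}
\om=\sum_e e\bar e=-\sum_e\bar e e,\qquad
v=\sum_e(e\cdot v)\,\bar e=\sum_e(v\cdot\bar e)\,e.
\end{equation}
In particular, a sum which is bilinear in $e$ and $\bar e$ changes sign when
these two letters trade places.

\begin{definition}
Let $\ag(k)$ be the space of derivations $D$ of $T(H)$ with
$D(H)\subset H^{\otimes(k+1)}$ and $D(\om)=0$. The sum
$\ag^+=\bigoplus_{k\geq 1}\ag(k)$ is a graded Lie algebra under
$[D,E]=DE-ED$.
\end{definition}

A derivation is freely determined by its restriction to $H$. We may therefore
identify the derivations of degree $k$ with $H^{\otimes(k+2)}$, letting $uw$
($u\in H$, $w\in H^{\otimes(k+1)}$) act on $H$ by $v\mapsto(u\cdot v)\,w$. By
\eqref{eq:dual}, this derivation sends $\om$ to
\[
\sum_e\bigl\{(u\cdot e)\,w\bar e+(u\cdot\bar e)\,ew\bigr\}=uw-wu.
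\]
Hence $\ag(k)$ is the space of tensors fixed by the rotation
$\sigma\colon uw\mapsto wu$. It is spanned by the \emph{cyclic words}
$\cw{u_1\cdots u_{k+2}}$, $u_i\in H$, where we write
\[
\cw{t}=t+\sigma t+\dots+\sigma^{k+1}t\qquad(t\in H^{\otimes(k+2)}).
\]
For example, $D=\cw{abc}\in\ag(1)$ acts on $H$ by
\begin{equation}\label{eq:act}
D(v)=(a\cdot v)\,bc+(b\cdot v)\,ca+(c\cdot v)\,ab.
\end{equation}

\begin{proposition}\label{prop:br}
For $a,b,c,p,q,r\in H$, we have
\begin{equation}\label{eq:br}
[\cw{abc},\cw{pqr}]=\cyc(c\cdot p)\,\cw{abqr},
\end{equation}
where the sum has nine terms, obtained by rotating $(a,b,c)$ and $(p,q,r)$
independently. Equivalently, $[D,\cw{t}]=\cw{D(t)}$ for all $D\in\ag(1)$ and
$t\in H^{\otimes 3}$.
\end{proposition}

\begin{proof}
Put $D=\cw{abc}$ and $E=\cw{pqr}$. By \eqref{eq:act}, the restrictions of
$DE$ and $ED$ to $H$ correspond respectively to the tensors
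\begin{align*}
\cyc\bigl\{(c\cdot q)\,pabr+(c\cdot r)\,pqab\bigr\}
 &=\cyc(c\cdot p)\,(rabq+qrab),\\
\cyc\bigl\{(p\cdot a)\,cqrb+(p\cdot b)\,caqr\bigr\}
 &=-\cyc(c\cdot p)\,(bqra+abqr).
\end{align*}
Their difference is the right hand side of \eqref{eq:br}, which equals
$\cw{D(p)qr}+\cw{D(q)rp}+\cw{D(r)pq}=\cw{D(pqr)}$.
\end{proof}

\section{Main result}

Let $B=[\ag(1),\ag(1)]$ be the span of the commutators in $\ag(2)$, so that
the weight $2$ part of the abelianization of $\ag^+$ is
\[
H_1(\ag^+)_2=\ag(2)/B.
\]
Consider the contraction $C_{13}\colon H^{\otimes 4}\to H^{\otimes 2}$,
$abcd\mapsto(a\cdot c)\,bd$. On cyclic words it is given by
\begin{equation}\label{eq:C}
C_{13}\cw{abcd}=(a\cdot c)\,b\wedge d+(b\cdot d)\,c\wedge a.
\end{equation}
Thus it maps $\ag(2)$ into $\Lambda^2H$, and reduction modulo $\om$ gives a
map
\[
C\colon\ag(2)\longrightarrow\Lambda^2H/\bQ(\om).
\]

\begin{theorem}[Morita {\cite[Theorem 6]{M}}]\label{th:main}
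For every $g\geq 1$, the map $C$ induces an isomorphism of $\Sp(H)$--modules
\[
H_1(\ag^+)_2\cong\Lambda^2H/\bQ(\om).
\]
\end{theorem}

\section{Proof of the main result}

We first check that $C$ vanishes on $B$ and has a section up to a scalar. The
vanishing is the same cancellation as in \cite{M}.

\begin{lemma}\label{lem:s}
We have $C(B)=0$. Moreover, the formula
\[
s(a\wedge b)=\sum_e\cw{aeb\bar e}
\]
defines a linear map $s\colon\Lambda^2H/\bQ(\om)\to\ag(2)$ with
$C\circ s=-2g\,\mathrm{id}$.
\end{lemma}

\begin{proof}
By \eqref{eq:C}, the map $C_{13}$ takes the bracket \eqref{eq:br} to
\[
\cyc(c\cdot p)(a\cdot q)\,b\wedge r+\cyc(c\cdot p)(b\cdot r)\,q\wedge a.
\]
The substitution $(a,b,c;p,q,r)\mapsto(b,c,a;q,r,p)$ turns the second sum
into the negative of the first. Hence $C(B)=0$.

Rotating by two steps and by one step, respectively, we find
\begin{align*}
\sum_e\cw{aeb\bar e}&=\sum_e\cw{b\bar eae}=-\sum_e\cw{bea\bar e},\\
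\sum_{e,f}\cw{fe\bar f\bar e}&=\sum_{e,f}\cw{e\bar f\bar ef}
 =-\sum_{e,f}\cw{ef\bar e\bar f}.
\end{align*}
The first line shows that $s$ is well defined on $\Lambda^2H$. The second
reads $2s(\om)=-2s(\om)$, so $s(\om)=0$. Finally, \eqref{eq:C} gives
$C_{13}\,s(a\wedge b)=2(a\cdot b)\,\om-2g\,a\wedge b$.
\end{proof}

\begin{lemma}\label{lem:omega}
For all $a,b\in H$, we have $\cw{ab\,\om}\in B$.
\end{lemma}

\begin{proof}
If $g\geq 2$, choose $v\neq 0$ orthogonal to $a$ and $b$, and then $c$ with
$c\cdot v=1$. The derivation $D=\cw{abc}$ satisfies $D(v)=ab$ and $D(\om)=0$,
so $[D,\cw{v\,\om}]=\cw{ab\,\om}$ by Proposition~\ref{prop:br}.

If $g=1$, write $x,y$ for $x_1,y_1$. Then
$\cw{ab\,\om}=(a\cdot b)\bigl(\cw{xyxy}-\cw{xxyy}\bigr)$, and both words lie
in $B$ because \eqref{eq:br} gives
\[
[\cw{xxx},\cw{yyy}]=9\cw{xxyy},\qquad
[\cw{xxy},\cw{xyy}]=\cw{xxyy}+2\cw{xyxy}.\qedhere
\]
\end{proof}

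We now come to the main step.

\begin{proposition}\label{prop:span}
We have $\ag(2)=B+\Image s$.
\end{proposition}

\begin{proof}
Let $a,b,c,d\in H$ and put $D_e=\cw{abe}$. We expand the element
\[
\sum_e[\cw{abe},\cw{\bar ecd}]
=\sum_e\bigl\{\cw{D_e(\bar e)cd}+\cw{D_e(c)d\bar e}
 +\cw{D_e(d)\bar ec}\bigr\}
\]
of $B$. Since $D_e(v)=(a\cdot v)\,be+(b\cdot v)\,ea+(e\cdot v)\,ab$, the
relations \eqref{eq:dual} give, term by term,
\begin{align*}
\sum_e\cw{D_e(\bar e)cd}
 &=\cw{bacd}+\cw{bacd}+2g\cw{abcd},\\
\sum_e\cw{D_e(c)d\bar e}
 &=(a\cdot c)\,s(b\wedge d)-(b\cdot c)\,\cw{ad\,\om}+\cw{abdc},\\
\sum_e\cw{D_e(d)\bar ec}
 &=(a\cdot d)\,\cw{cb\,\om}+(b\cdot d)\,s(c\wedge a)+\cw{abdc}.
\end{align*}
Write $\equiv$ for congruence modulo $B+\Image s$. Adding the three lines and
using Lemma~\ref{lem:omega}, we obtain
\begin{equation}\label{eq:key}
g\cw{abcd}\equiv-\cw{bacd}-\cw{abdc}\qquad\text{for all }a,b,c,d\in H.
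\end{equation}

The right hand side of \eqref{eq:key} is unchanged if we exchange $a$ with
$b$ and, at the same time, $c$ with $d$. Hence $\cw{abcd}\equiv\cw{badc}$ for
all $a,b,c,d$. In particular $\cw{bacd}\equiv\cw{abdc}$, and \eqref{eq:key}
becomes
\[
\cw{bacd}\equiv-\frac g2\,\cw{abcd}.
\]
Any two neighbouring letters of a cyclic word can be rotated to the front, so
exchanging them also multiplies the class of the word by $-g/2$. Moving $a$
past $b$, $c$ and $d$ in turn, we get
\[
\cw{abcd}=\cw{bcda}\equiv\Bigl(-\frac g2\Bigr)^{3}\cw{abcd}.
\]
Therefore $\cw{abcd}\equiv 0$. These words span $\ag(2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:s}, the map $C$ is surjective and vanishes on $B$. By
Proposition~\ref{prop:span}, any $\xi\in\ag(2)$ can be written as
$\beta+s(\lambda)$ with $\beta\in B$ and $\lambda\in\Lambda^2H/\bQ(\om)$, and
then $C(\xi)=-2g\lambda$. So $C(\xi)=0$ implies $\xi\in B$, and the kernel of
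$C$ is exactly $B$. The map $C$ is $\Sp(H)$--equivariant, because both
$C_{13}$ and the identification of derivations with tensors are defined by
the intersection pairing alone.
\end{proof}

\section{Further remarks}

\begin{remark}
The proof yields an $\Sp(H)$--invariant splitting $\ag(2)=B\oplus\Image s$,
in which the projection to the second summand is $-\frac1{2g}\,s\circ C$.
This summand is already present in the earlier work. The element
$s(x_1\wedge x_2)$ is the highest weight vector $\alpha^{(1)}$ of \cite{M},
and $s(a\wedge b)$ is the counterpart of the loop with two hairs on opposite
sides in \cite{CKV}.
\end{remark}

\begin{remark}
Cutting a word in two and inserting a dual pair of letters is a familiar way
to produce commutators; see \cite{MSS,CKV}. There the new pair is chosen away
from the given letters, which requires large genus. In
Proposition~\ref{prop:span} we sum over all dual pairs instead, in the spirit
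of Kostant's Laplacian \cite{Ko}. The genus then appears as a coefficient in
\eqref{eq:key}, and no stable range is needed.
\end{remark}

\end{document}
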